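\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A vanishing theorem for finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $F$ be a field of characteristic different from $2$ and $L$ be an extension of $F$ of degree $d$.
Suppose that the $n$-th power $I^nF$ of the fundamental ideal of the Witt ring vanishes.
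Then $I^{n+m}L=0$, where $m$ is the integer part of $\log_3 d$.
The earlier bounds grow as $\log_2 d$.
In particular, the expected equality $I^{n+1}L=0$ holds for $d\leq 8$; for arbitrary $d$ it remains open.
The proof rests on a representation theorem: over a quadratically closed field every polynomial of degree at most two
in each of the variables $X_1,\dots,X_n$ is a value of the Pfister form $\pf{X_1,\dots,X_n}$.
\end{abstract}

\section{Main results}\label{Introduction}
All fields in this paper have characteristic different from $2$, and quadratic forms over fields are non-degenerate.
Let $K$ be a field. Recall that an $n$-fold Pfister form over $K$ is a form
$$\pf{a_1,\dots,a_n}=\langle 1,a_1\rangle\otimes\dots\otimes\langle 1,a_n\rangle,\qquad a_i\in K^{\times}.$$
Such a form is hyperbolic as soon as it is isotropic. The $n$-fold Pfister forms generate additively
the $n$-th power $I^nK$ of the fundamental ideal $IK$ of the Witt ring of $K$ (see \cite[Ch.~X]{Lam}).
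The equality $IK=0$ means that $K$ is quadratically closed.
Our first theorem controls the vanishing of the ideals $I^n$ under finite extensions.

\begin{thm}\label{Growth}
Let $L/F$ be a field extension of finite degree $d$ and let $m=\lfloor \log_3 d\rfloor$.
Suppose $I^nF=0$. Then $I^{n+m}L=0$. In particular, $I^{n+1}L=0$ if $d\leq 8$.
\end{thm}

The problem behind this theorem goes back to the work of Elman and Lam \cite{EL2}:
does $I^nF=0$ imply $I^{n+1}L=0$ for every finite extension $L/F$?
{\it We do not solve this problem in full.}
Theorem \ref{Growth} solves it up to degree $8$ and lowers the rate of growth of the general bound.

Here is a numerical consequence. Let $F$ be non-real and suppose that the maximal dimension $u(F)$ of anisotropic
forms over $F$ is finite. Leep's inequality \cite{Le} reads
\begin{equation}\label{Leep}
u(L)\leq \tfrac{d+1}{2}\,u(F).
\end{equation}
If $2^s\leq u(F)<2^{s+1}$, then $I^{s+1}F=0$. So, by Theorem \ref{Growth}, every anisotropic {\it Pfister} form $\pi$ over $L$
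satisfies the sublinear estimate
$$\dim \pi\leq 2^{s+m}\leq d^{\,\log_3 2}\,u(F),\qquad \log_3 2=0.6309\dots$$

Theorem \ref{Growth} is deduced from the first assertion of the next result.
A field is called solvably closed if it has no non-trivial finite Galois extension with a solvable group.

\begin{thm}\label{Closed}
Let $L/F$ be a field extension of finite degree $d$ and let $n\geq 1$.
\begin{itemize}
\item[\rm{(a)}] If $F$ is quadratically closed and $d<3^n$, then $I^nL=0$.
\item[\rm{(b)}] If $F$ is perfect and solvably closed and $d<5\cdot 3^{n-1}$, then $I^nL=0$.
\end{itemize}
In particular, all quaternion algebras over $L$ split if $d\leq 8$ in the case {\rm (a)} and if $d\leq 14$ in the case {\rm (b)}.
\end{thm}

In the case (b) the freeness conjecture of Bogomolov \cite{Bo}, in the form given by Positselski \cite{Po},
predicts that $I^2L=0$ for all $d$. The following notion allows us to treat the two cases together.

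\begin{defn}\label{DefClosed}
Let $e\geq 2$ be an integer. A field $F$ is {\rm closed up to degree $e$} if every non-constant polynomial in $F[X]$
of degree at most $e$ is a product of linear factors over $F$.
\end{defn}

A field is closed up to degree $2$ if and only if it is quadratically closed.
A perfect solvably closed field is closed up to degree $4$, because the symmetric group $S_4$ is solvable.

We now describe what was known. Assume $I^nF=0$. Elman and Lam \cite{EL2} proved that $I^nL=0$ if $d=2$, and
in general they gave a bound linear in $d$. Put $l=\lfloor\log_2 d\rfloor$. Leep showed that
$$I^kL=I^{k-l}F\cdot I^lL\quad\text{for all } k\geq l,$$
whence $I^{n+l}L=0$. Becher \cite{Be} reports this result and proves its analogue for Milnor $K$-groups.
Examples given in \cite{Be} show that $l$ cannot be replaced with $l-1$ in the displayed equality.
So Theorem \ref{Growth} cannot be obtained by sharpening that equality for arbitrary $F$.
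Leep also has an unpublished variant of the vanishing bound, which is better by a bounded amount.
All the estimates known to us have the leading term $\log_2 d$.
For $d\leq 6$ the equality $I^{n+1}L=0$ follows from \eqref{Leep} and the standard argument of Section \ref{SectGrowth};
this reasoning breaks down at $d=7$.
In characteristic $2$ the analogous problem has a positive solution, due to Aravire and Baeza \cite{AB}.

The new ingredient is the following statement about polynomials.
For a subset $S\subseteq\{1,\dots,n\}$ put $X_S=\prod_{i\in S}X_i$.

\begin{thm}\label{Representation}
Let $F$ be closed up to degree $e$ and let $n\geq 1$. Let $g\in F[X_1,\dots,X_n]$ have degree at most $e$ in $X_1$
and degree at most $2$ in each of $X_2,\dots,X_n$. Then there are polynomials $f_S\in F[X_1,\dots,X_n]$ such that
$$g=\sum_{S\subseteq\{1,\dots,n\}}X_S\,f_S^{\,2}$$
and each summand satisfies the degree bounds imposed on $g$.
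\end{thm}

Thus, for $e=2$ the values of a form of dimension $2^n$ fill an $F$-vector space of dimension $3^n$.
The idea of splitting a symbol by a linear dependence over $F$ is taken from the arguments of Bass and Tate \cite{BT},
Leep and Becher. Applied to this larger space, it gives the next result.

\begin{cor}\label{Isotropy}
Let $F$ be closed up to degree $e$ and let $L/F$ be an extension of finite degree $d$.
Let $\pi$ be an $n$-fold Pfister form over $L$ with $n\geq 1$, and let $\phi$ be a quadratic form over $L$.
If
$$d<(e+1)\,3^{n-1}\dim\phi,$$
then $\phi\otimes\pi$ is isotropic.
\end{cor}

Section \ref{SectRepresentation} contains the proof of Theorem \ref{Representation}, and
Section \ref{SectClosed} contains the proofs of Corollary \ref{Isotropy} and Theorem \ref{Closed}. These proofs are elementary.
In Section \ref{SectSharp} we show that no other convex set of exponents improves Theorem \ref{Representation} for $e=2$.
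The proof of Theorem \ref{Growth} is given in Section \ref{SectGrowth}; it uses Voevodsky's theorem.

\section{Proof of Theorem \ref{Representation}}\label{SectRepresentation}
Fix a field $F$ and an integer $e\geq 2$. Put $e_1=e$ and $e_i=2$ for $i\geq 2$.
Write $\deg_i$ for the degree in $X_i$ and $\deg$ for the total degree; all degrees of the zero polynomial are $-\infty$.
For $n\geq 1$ set
$$U_n=\{g\in F[X_1,\dots,X_n]\ :\ \deg_i g\leq e_i \text{ for } i=1,\dots,n\}.$$
This is an $F$-vector space of dimension $(e+1)3^{n-1}$.

Let $V_n$ be the set of all families $f=(f_S)$ of polynomials in $F[X_1,\dots,X_n]$, indexed by the subsets
$S\subseteq\{1,\dots,n\}$, such that
\begin{equation}\label{Bounds}
\deg_i f_S\leq \tfrac12\,(e_i-\deg_i X_S)\quad\text{for all } S \text{ and } i.
\end{equation}
It is an $F$-vector space. The condition \eqref{Bounds} says exactly that $X_Sf_S^2\in U_n$ for all $S$.
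It also implies that $f_S\in U_n$. For $f,h\in V_n$ put
$$b_n(f,h)=\sum_S X_Sf_Sh_S,\qquad q_n(f)=b_n(f,f).$$

\begin{lem}\label{Degrees}
Let $f,h\in V_n$. Then
\begin{itemize}
\item[\rm{(i)}] $b_n(f,h)\in U_n$;
\item[\rm{(ii)}] $\deg q_n(f)=\max_S\,(|S|+2\deg f_S)$.
\end{itemize}
\end{lem}

\begin{proof}
Adding the inequalities \eqref{Bounds} for $f_S$ and $h_S$ we get $\deg_i(X_Sf_Sh_S)\leq e_i$. This gives (i).

For (ii) we may assume $f\neq 0$. Order the monomials first by total degree and then lexicographically.
If $f_S\neq 0$, then the leading monomial of $X_Sf_S^2$ is $X_S$ times the square of a monomial.
So the variables occurring in it with an odd exponent are precisely the $X_i$ with $i\in S$.
Hence the non-zero summands of $q_n(f)$ have pairwise distinct leading monomials.
The largest of these monomials occurs in no other summand, so it is the leading monomial of $q_n(f)$. This gives (ii).
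\end{proof}

\begin{proof}[Proof of Theorem \ref{Representation}]
We have to show that the map $q_n\colon V_n\to U_n$ is surjective. We argue by induction on $n$.
Note that every element of $F$ is a square, since $e\geq 2$.

\medskip\noindent
{\it Claim 1.} The map $q_1$ is surjective.

Write $X$ for $X_1$ and take $g\in U_1$. By Definition \ref{DefClosed} one has $g=c\prod_j(X+c_j)$ with $c,c_j\in F$.
The elements $c$ and $c_j$ are squares. Hence $c$ and each $X+c_j$ are of the form $v^2+Xw^2$ with $v,w\in F[X]$.
Polynomials of this form are closed under multiplication, because
$$(v^2+Xw^2)(v'^2+Xw'^2)=(vv'-Xww')^2+X(vw'+v'w)^2.$$
So $g=v^2+Xw^2$ for some $v,w\in F[X]$. The degrees of $v^2$ and $Xw^2$, when finite, have different parity.
Therefore both are at most $\deg g\leq e$. Thus $(v,w)\in V_1$ and $q_1(v,w)=g$.

\medskip\noindent
{\it Claim 2.} If $n\geq 2$ and $q_{n-1}$ is surjective, then $q_n$ is surjective.

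Write $Y$ for $X_n$. An element $g\in U_n$ has the form
$$g=AY^2+BY+C,\qquad A,B,C\in U_{n-1}.$$
Choose $a,c\in V_{n-1}$ with $q_{n-1}(a)=A$ and $q_{n-1}(c)=C$.
By Lemma \ref{Degrees}(i) the polynomial $B-2b_{n-1}(a,c)$ lies in $U_{n-1}$.
So the surjectivity of $q_{n-1}$ can be used a third time: there is $h\in V_{n-1}$ with
$$q_{n-1}(h)=B-2b_{n-1}(a,c).$$
For $S\subseteq\{1,\dots,n-1\}$ put
$$f_S=a_SY+c_S,\qquad f_{S\cup\{n\}}=h_S.$$
The inequalities \eqref{Bounds} with $i<n$ hold for $f$, since they hold for $a$, $c$ and $h$.
For $i=n$ they require that $f_S$ has degree at most $1$ in $Y$ and that $f_{S\cup\{n\}}$ does not involve $Y$.
Both conditions are met, so $f\in V_n$. Finally,
\begin{align*}
q_n(f)&=\sum_{S\subseteq\{1,\dots,n-1\}}X_S(a_SY+c_S)^2+Yq_{n-1}(h)\\
&=AY^2+2b_{n-1}(a,c)Y+C+\bigl(B-2b_{n-1}(a,c)\bigr)Y=g.
\end{align*}
Claim 2 follows, and with it the theorem.
\end{proof}

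\section{Proof of Corollary \ref{Isotropy} and Theorem \ref{Closed}}\label{SectClosed}
We keep the notation of Section \ref{SectRepresentation}.

\begin{proof}[Proof of Corollary \ref{Isotropy}]
Write $\pi=\pf{x_1,\dots,x_n}$ and $\phi=\langle c_1,\dots,c_r\rangle$ with $x_i,c_j\in L^{\times}$.
Put $x=(x_1,\dots,x_n)$. Then $\pi$ is the diagonal form with the entries $X_S(x)$.
For $f\in V_n$ let $f(x)\in L^{2^n}$ be the vector with the coordinates $f_S(x)$. One has
\begin{equation}\label{Evaluate}
\pi(f(x))=q_n(f)(x).
\end{equation}
Consider the $F$-linear map $\ev\colon U_n\to L$, $g\mapsto g(x)$. There are two cases.

Suppose first that $\ev$ is not injective. Choose a non-zero $g\in\ker(\ev)$ of the least total degree $\delta$.
A non-zero constant is not in the kernel, so $\delta\geq 1$.
By Theorem \ref{Representation} there is $f\in V_n$ with $q_n(f)=g$. Take $S$ with $f_S\neq 0$.
Then $f_S\in U_n$, and $\deg f_S\leq\delta/2<\delta$ by Lemma \ref{Degrees}(ii).
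The minimality of $\delta$ gives $f_S(x)\neq 0$. So the vector $f(x)$ is non-zero, and
$\pi(f(x))=g(x)=0$ by \eqref{Evaluate}. Thus $\pi$ is isotropic, and so is $\phi\otimes\pi$.

Suppose now that $\ev$ is injective. The $F$-linear map
$$U_n^{\,r}\to L,\qquad (g_1,\dots,g_r)\mapsto \sum_{j=1}^r c_j\,g_j(x)$$
has a non-zero kernel, because $\dim_F U_n^{\,r}=(e+1)3^{n-1}r>d$.
Let $(g_1,\dots,g_r)$ be a non-zero element of this kernel.
By Theorem \ref{Representation} and \eqref{Evaluate} there are vectors $v_j\in L^{2^n}$ with $\pi(v_j)=g_j(x)$.
Then $\sum_j c_j\pi(v_j)=0$. For some $j$ we have $g_j\neq 0$. For this $j$ the injectivity of $\ev$ gives $g_j(x)\neq 0$,
whence $v_j\neq 0$. So $(v_1,\dots,v_r)$ is a non-zero isotropic vector of $\phi\otimes\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Closed}]
Apply Corollary \ref{Isotropy} to $\phi=\langle 1\rangle$, with $e=2$ in the case (a) and $e=4$ in the case (b).
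It shows that every $n$-fold Pfister form over $L$ is isotropic, hence hyperbolic. So $I^nL=0$.
The last assertion is the case $n=2$, since the norm form of a quaternion algebra is a $2$-fold Pfister form
and the algebra splits when this form is isotropic.
\end{proof}

\section{The number $3^n$}\label{SectSharp}
In this section $F$ is the quadratic closure of $\QQ$. Nothing here is needed for the proof of Theorem \ref{Growth}.

\begin{lem}\label{Cubic}
There is a cubic extension $M=F(\theta)$ of $F$ such that $\theta$ is not a square in $M$.
\end{lem}

\begin{proof}
Take a Galois extension $Q/\QQ$ with the group $A_4$. The extension $F/\QQ$ is Galois with a pro-$2$ group, and
no non-trivial quotient of $A_4$ is a $2$-group. Hence $\Gal(QF/F)=A_4$.
Let $M$ be the fixed field of the Klein four-group. It is cubic over $F$ and has a quadratic extension.
So it contains a non-square $\theta$. All elements of $F$ are squares, hence $\theta\notin F$ and $M=F(\theta)$.
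\end{proof}

\begin{rem}
Here $IF=0$ and $IM\neq 0$. So the exponent $n+1$ in the last assertion of Theorem \ref{Growth} cannot be replaced with $n$.
\end{rem}

\begin{lem}\label{Sharp}
Let $P\subseteq\RR^n$ be a convex set containing more than $3^n$ points of $\ZZ^n$.
Then there is a Laurent polynomial over $F$ with exponents in $P$ which is not a value of
$\pi=\pf{X_1,\dots,X_n}$ over $F(X_1,\dots,X_n)$.
\end{lem}

\begin{proof}
Two distinct lattice points of $P$ are congruent modulo $3$. By convexity $P$ contains lattice points
$p$, $p+v$, $p+2v$, $p+3v$, where $v$ is a primitive vector. Complete $v=v_1$ to a basis $v_1,\dots,v_n$ of $\ZZ^n$ and
put $Y_i=X^{v_i}$. The form $\pi$ is the orthogonal sum of the forms $\langle X^w\rangle$, where $w$ runs over any set of representatives
of $\ZZ^n/2\ZZ^n$. Hence $\pi\cong\pf{Y_1,\dots,Y_n}$ and $X^p\pi\cong\pi$.

Let $M=F(\theta)$ be as in Lemma \ref{Cubic} and let $c$ be the minimal polynomial of $\theta$ over $F$.
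The exponents of $g=X^pc(Y_1)$ lie in $P$. If $g$ is a value of $\pi$, then $c(Y_1)$ is a value of $\pf{Y_1,\dots,Y_n}$.
Consider the discrete valuation of $F(Y_1,\dots,Y_n)$ defined by the irreducible polynomial $c(Y_1)$.
All the $Y_i$ are units for it, its residue field is $M(Y_2,\dots,Y_n)$, and the reduction of $\pf{Y_1,\dots,Y_n}$ is
$\langle 1,\theta\rangle\otimes\pf{Y_2,\dots,Y_n}$.
The form $\langle 1,\theta\rangle$ is anisotropic over $M$, since $-1$ is a square and $\theta$ is not.
Comparing leading monomials as in Lemma \ref{Degrees}(ii), we see that the reduction is anisotropic as well.
Therefore every non-zero value of $\pf{Y_1,\dots,Y_n}$ has even valuation. But $c(Y_1)$ has valuation $1$.
So $g$ is not a value of $\pi$.
\end{proof}

Lemma \ref{Sharp} limits the method only. It does not show that the bound of Theorem \ref{Growth} is optimal for large $d$.

\section{Some recollections}\label{SectRecollections}
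For a field $K$ write $H^j(K)$ for the Galois cohomology group $H^j(K,\ZZ/2)$ and $k_j(K)$ for the Milnor $K$-group $K^M_j(K)/2$.
The first result below is due to Elman and Lam \cite{EL1}, and the second one to Voevodsky \cite{V}.

\begin{thm}\label{ElmanLam}
Let $a_1,\dots,a_j\in K^{\times}$. The symbol $\{a_1,\dots,a_j\}$ vanishes in $k_j(K)$
if and only if the form $\pf{-a_1,\dots,-a_j}$ is hyperbolic.
\end{thm}

\begin{thm}\label{Voevodsky}
The norm residue map $k_j(K)\to H^j(K)$ is an isomorphism for all $j\geq 0$.
\end{thm}

The group $k_j(K)$ is generated by symbols, and $I^jK$ is generated by $j$-fold Pfister forms. So the two theorems give

\begin{cor}\label{Dictionary}
For $j\geq 1$ one has $I^jK=0$ if and only if $H^j(K)=0$.
\end{cor}

We also need a basic property of pro-$2$ groups \cite[Ch.~I, 4.1, Prop.~21]{Se}.

\begin{thm}\label{ProTwo}
Let $G$ be a pro-$2$ group and $n\geq 1$. Suppose $H^n(G,\ZZ/2)=0$. Then $H^i(G,A)=0$ for all $i\geq n$ and
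all discrete torsion $G$-modules $A$.
\end{thm}

\section{Proof of Theorem \ref{Growth}}\label{SectGrowth}
\begin{proof}[Proof of Theorem \ref{Growth}]
The Witt ring is non-zero, so $n\geq 1$. By the choice of $m$ one has $d<3^{m+1}$.
By Corollary \ref{Dictionary} we know that $H^n(F)=0$, and we must prove that $H^{n+m}(L)=0$.
A purely inseparable extension does not change the absolute Galois group.
Replacing $L$ with the separable closure of $F$ in $L$, we may assume that $L/F$ is separable of degree less than $3^{m+1}$.

Let $F_s$ be a separable closure of $F$. Let $E\subseteq F_s$ be the quadratic closure of $F$, that is,
the union of all finite towers of quadratic extensions of $F$.
The field $E$ is quadratically closed and Galois over $F$. Put
$$\Gamma=\Gal(F_s/F),\qquad N=\Gal(F_s/E),\qquad G=\Gamma/N.$$
Then $G$ is a pro-$2$ group.

\medskip\noindent
{\it Claim 1.} One has $H^i(G,A)=0$ for all $i\geq n$ and all discrete torsion $G$-modules $A$.

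Since $IE=0$, Corollary \ref{Dictionary} gives $H^j(N,\ZZ/2)=0$ for all $j\geq 1$.
So the Hochschild--Serre spectral sequence with coefficients in $\ZZ/2$ degenerates and gives
$H^n(G,\ZZ/2)\cong H^n(F)=0$. It remains to apply Theorem \ref{ProTwo}.

\medskip
Let $B$ be the $\Gamma$-module of all maps from the finite set $\Hom_F(L,F_s)$ to $\ZZ/2$.
By Shapiro's lemma $H^k(\Gamma,B)\cong H^k(L)$ for all $k$.

\medskip\noindent
{\it Claim 2.} One has $H^j(N,B)=0$ for all $j\geq m+1$.

Write $L\otimes_FE=L_1\times\dots\times L_t$, where the $L_\alpha$ are fields.
They correspond to the orbits of $N$ on $\Hom_F(L,F_s)$. So Shapiro's lemma gives
$$H^j(N,B)\cong H^j(L_1)\oplus\dots\oplus H^j(L_t).$$
Each $L_\alpha$ has degree less than $3^{m+1}$ over the quadratically closed field $E$.
By Theorem \ref{Closed}(a) we have $I^{m+1}L_\alpha=0$, hence $I^jL_\alpha=0$ for all $j\geq m+1$.
Now Claim 2 follows from Corollary \ref{Dictionary}.

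\medskip
Consider the Hochschild--Serre spectral sequence
$$E_2^{ij}=H^i\bigl(G,H^j(N,B)\bigr)\Longrightarrow H^{i+j}(\Gamma,B)\cong H^{i+j}(L).$$
By Claims 1 and 2 the term $E_2^{ij}$ vanishes unless $i\leq n-1$ and $j\leq m$.
In particular, it vanishes whenever $i+j=n+m$. Hence $H^{n+m}(L)=0$, and so $I^{n+m}L=0$.
If $d\leq 8$, then $m\leq 1$, which gives the last assertion of the theorem.
\end{proof}

\end{document}
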